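# Jump kernels degenerate at the boundary: rough domains and measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric jump processes in an open set $D\subset\mathbb R^d$ whose jump kernel vanishes at $\partial D$, with or without a critical killing potential. We assume only that $D$ satisfies the interior corkscrew condition and that the coefficients are measurable. We prove sharp two-sided heat kernel and Green function estimates in terms of the survival probability, and a necessary and sufficient condition for the boundary Harnack principle. For the killed process, such results were known only in half-spaces and $C^{1,1}$ sets, with regular coefficients. For the four-parameter kernels of Kim, Song and Vondraček, we show that the boundary Harnack principle always holds when $\beta_1\le\beta_2$. When $\beta_1>\beta_2$ it can fail without any killing potential, even in a convex cone.

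## 1. Introduction

### 1.1 Setting

Let $d\ge1$ and $0<\alpha<2$. Let $D\subsetneq\mathbb R^d$ be a nonempty open set, $\delta(x)=\operatorname{dist}(x,\partial D)$ and $R_0=\operatorname{diam}D\in(0,\infty]$. Balls $B(x,r)$ are taken relative to $\overline D$. We assume that $D$ is *fat*: for some $\eta\in(0,1)$,

$$D\cap B(x,r)\text{ contains a Euclidean ball of radius }\eta r\quad\text{for all }x\in\overline D\text{ and all finite } r\le R_0.\tag{1.1}$$

Bounded Lipschitz sets, Lipschitz epigraphs, uniform domains and John domains are fat. Connectedness is not required.

Let $b:(0,\infty)^2\to(0,\infty)$ be symmetric and Borel, with $b(s,u)=b(s\wedge1,u\wedge1)$, $b(1,1)=1$ and

$$b(s,u)\le L\,b(s',u')\quad\text{whenever } s\le2s',\ u\le2u'.\tag{1.2}$$

Put $W(a,c,R)=R^{-d-\alpha}b(a/R,c/R)$. The symmetric jump kernel $J$ and the potential $\kappa$ are arbitrary Borel functions with

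$$L^{-1}\le\frac{J(x,y)}{W(\delta(x),\delta(y),|x-y|)}\le L,\qquad 0\le\kappa(x)\le L\,\delta(x)^{-\alpha}.\tag{1.3}$$

The *model kernels* of [KSV1–3] are given, for $s\le u\le1$, by

$$b(s,u)=s^{\beta_1}u^{\beta_2}\log_2^{\beta_3}(1+u/s)\,\log_2^{\beta_4}(1+1/u).\tag{1.4}$$

Here $\beta_i\ge0$, with $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. The more general kernels of [CKSV3, CKSV4] also satisfy (1.2).

The reflected process $\overline X$ on $\overline D$ is associated with the closure of

$$\mathcal E(u,u)=\tfrac12\iint_{D\times D}(u(x)-u(y))^2J(x,y)\,dx\,dy,\qquad u\in \mathrm{Lip}_c(\overline D).$$

Fix a closed set $\Gamma\subset\partial D$. Let $X$ be $\overline X$ killed on entering $\Gamma$ and at rate $\kappa$, and let $\zeta$ be its lifetime. The process of the papers just cited is the case $\Gamma=\partial D$; its form is the closure of $\mathcal E(u,u)+\int\kappa u^2$ on $C_c^\infty(D)$ [FOT, §§4.4, 6.1].

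Write $\overline p$ and $p$ for the heat kernels of $\overline X$ and $X$. Let $G=\int_0^\infty p\,dt$, and let $\tau_U\le\zeta$ be the exit time of $X$ from $U$. Functions vanish at the cemetery.

A Borel function $f\ge0$ is *regular harmonic* in a relatively open $U\subset\overline D$ if $f(x)=\mathbb E_x[f(X_{\tau_U});\tau_U<\zeta]$ on $U$. The *boundary Harnack principle* (BHP) holds if there is $C$ such that

$$f(x)g(y)\le Cf(y)g(x),\qquad x,y\in D\cap B(\xi,r),$$

for all $\xi\in\partial D$, $r\le R_0$ and all $f,g$ regular harmonic in $B(\xi,2r)$. As in [KSV3], this covers harmonic functions that vanish continuously on the boundary in a slightly larger ball.

Our estimates are expressed through the survival probability. Put

$$H_r(x)=\mathbb P_x(\zeta>r^\alpha),\qquad \mu_x(d\ell)=H_\ell(x)\,\ell^{\alpha-1}d\ell .$$

The *decay index* $q$ is the infimum of all $\gamma\ge0$ such that $H_\ell(x)\le C_\gamma(r/\ell)^\gamma H_r(x)$ for all $x\in D$ and $0<\ell\le r\le R_0$.

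### 1.2 Previous results

For non-degenerate kernels ($b\equiv1$), rough sets are well understood. The BHP holds in arbitrary open sets [BKK], also for measurable coefficients [CC]. The factorization of the heat kernel through survival probabilities is due to Varopoulos [V] for diffusions, and holds for stable-type processes in fat sets [BGR, CKSV1].

For degenerate kernels, the best results I know are the following.

* **Half-space.** Suppose the kernel is of type (1.4), invariant under dilations and horizontal translations, and Hölder regular at the diagonal if $\alpha\ge1$. Suppose $\kappa=cx_d^{-\alpha}$. Then the boundary decay is an explicit power $x_d^q$, and the BHP holds exactly when $q<\alpha+\beta_2$ [KSV1, KSV2]. It holds for all $\beta_i$ when $\kappa=0$ and $\alpha>1$ [KSV3]. These papers also estimate $G$, and [CKSV2] estimates $\overline p$ and $p$.
* **$C^{1,1}$ sets.** The BHP and Green function results are extended in [CKSV3], and the heat kernel results in [CKSV4]. Both require regularity of $J$ and precise boundary asymptotics of $J$ and $\kappa$.
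* **Bounded Lipschitz sets.** Sharp heat kernel estimates are known only for the conservative process [CKSV4].

For the killed process, these proofs start by evaluating the generator on powers of $\delta$. In a Lipschitz set, or with measurable coefficients, the decay is in general not a power of $\delta$, and these barriers are not available.

### 1.3 Results

We always assume (1.1)–(1.3).

**Theorem A (heat kernel).** *Suppose that for some $0\le\beta\le\beta'<\alpha+\beta$,*

$$(s/s')^{\beta'}\lesssim\frac{b(s,u)}{b(s',u)}\lesssim(s/s')^{\beta}\quad(0<s\le s'\le u\le1),\qquad\text{and}\qquad q<\alpha+\beta.\tag{1.5}$$

*This is automatic for the model kernels (1.4). Then for $x,y\in D$ and $0<t\le R_0^\alpha$,*

$$p(t,x,y)\asymp\mathbb P_x(\zeta>t)\,\mathbb P_y(\zeta>t)\,\overline p(t,x,y),\qquad \overline p(t,x,y)\asymp F_t(x,y).$$

*Here, with $a=\delta(x)+t^{1/\alpha}$, $c=\delta(y)+t^{1/\alpha}$ and $R=|x-y|+t^{1/\alpha}$,*

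$$F_t(x,y)=tW(a,c,R)+t^2\!\int_a^\infty\! b(\tfrac a\ell,1)W(\ell,c,R)\frac{d\ell}{\ell^{1+\alpha}}+t^2\!\int_c^\infty\! b(\tfrac c\ell,1)W(a,\ell,R)\frac{d\ell}{\ell^{1+\alpha}}.$$

The hypotheses of [CKSV4] imply (1.5). The two-jump form of $F_t$ was discovered in [CKSV2, CKSV4]. The next two theorems do not need (1.5).

**Theorem B (Green function).** *Let $d>\alpha$. If $D$ is bounded, assume that the bottom $\lambda_1$ of the spectrum of $X$ is positive; constants then also depend on $\lambda_1R_0^\alpha$. For $x\ne y$ in $D$ and $R=|x-y|$,*

$$G(x,y)\asymp\int_0^R\!\!\int_0^RW\big(\delta(x)+\ell,\ \delta(y)+m,\ R\big)\,\mu_x(d\ell)\,\mu_y(dm).$$

**Theorem C (harmonic functions).**

(i) *If $x\in D$, $r\le R_0$ and $f$ is regular harmonic in $B(x,r)$, then*

$$f(x)\asymp\int_DN_r(x,w)f(w)\,dw,\qquad N_r(x,w):=\int_0^rW\big(\delta(x)+\ell,\delta(w),r+|x-w|\big)\mu_x(d\ell).$$

(ii) *The BHP holds if and only if, uniformly in $x,w\in D$ and $0<r\le R=|x-w|$,*

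$$\int_0^rW(\delta(x)+\ell,\delta(w),R)\,\mu_x(d\ell)\lesssim r^\alpha H_r(x)\,W(\delta(x)+r,\delta(w),R).\tag{1.6}$$

*In that case $f(x)/H_r(x)\asymp f(y)/H_r(y)$ for $f,x,y$ as in the BHP.*

Call $\partial D$ *uniformly perfect* if, for some $c>0$, it meets $\{\xi':cr\le|\xi'-\xi|\le r\}$ for all $\xi\in\partial D$ and finite $r\le R_0$. For $d\ge2$ this holds for bounded Lipschitz sets and Lipschitz epigraphs.

**Theorem D (model kernels).** *Let $b$ be given by (1.4).*

(i) *Always $q<\alpha+\beta_1$, and (1.5) holds.*

(ii) *If $q<\alpha+\beta_2$, the BHP holds. In particular, if $\beta_1\le\beta_2$, it holds for all $D,J,\kappa,\Gamma$.*

(iii) *If $\partial D$ is uniformly perfect and the BHP holds, then $q<\alpha+\beta_2$.*

**Theorem E (failure without a potential).** *Let $d\ge2$, $1<\alpha<2$, and let $b$ be given by (1.4). Take $D=\{(\tilde x,x_d):|\tilde x|<\theta x_d\}$, $J(x,y)=W(\delta(x),\delta(y),|x-y|)$, $\kappa=0$ and $\Gamma=\partial D$. Then $q\to\alpha+\beta_1$ as $\theta\to0$.*

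*If $\beta_1>\beta_2$, the BHP therefore fails in narrow cones. It also fails in the half-space, with $\kappa=0$, for a dilation invariant kernel satisfying (1.3).*

Thus the condition $\beta_1\le\beta_2$ is sharp, and the BHP of [KSV3] is not stable under passing to a comparable kernel. A related failure in cones is known for $\Delta+\Delta^{\alpha/2}$ [CW].

**Corollary F (bounded sets).** *Let $D$ be bounded, assume (1.5), and let $\phi$ be the $L^2$-normalized ground state. Then $p(t,x,y)\asymp e^{-\lambda_1t}\phi(x)\phi(y)$ for $t\ge R_0^\alpha$.*

*If moreover $d>\alpha$ and $\lambda_1>0$, the Martin boundary is $\partial D$, whether or not the BHP holds. That is, $\lim_{y\to\xi}G(\cdot,y)/G(x_0,y)$ exists for every $\xi\in\partial D$ and $x_0\in D$, and different $\xi$ give different limits.*

As usual in rough sets, $H$ is not computed explicitly. In the smooth settings of §1.2 one has $H_r(x)\asymp(1\wedge\delta(x)/r)^q$. Kernels that blow up at the boundary [CKSV5] are not treated here.

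**Method.** No barriers are used. We prove a parabolic Carleson estimate by an iteration in the spirit of [BL], and apply it in both variables of the heat kernel. Aikawa [A] used symmetry in a similar way for the Laplacian. The resulting estimates are uniform in $\Gamma$ and $\kappa$. This lets us bound exit probabilities by switching off the killing outside a ball.

## 2. Preliminaries

Constants depend only on $d,\alpha,\eta,L$ and on the hypotheses of the statement at hand; subscripts show further dependence. In Sections 2 and 3 they do not otherwise depend on $\Gamma$ or $\kappa$.

Space integrals are over $D$, and $|\partial D|=0$ by (1.1) and the Lebesgue density theorem. Radii called $r$ are finite and at most $R_0$. Condition (1.1) persists up to any fixed multiple of $R_0$, with a smaller $\eta$. So do the estimates stated for $r\le R_0$, and we use this without comment.

By (1.2) there is $N$ such that, for $\lambda\ge1$,

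$$W(a,c,R)\lesssim\lambda^NW(a',c',R')\quad\text{if }a\le\lambda a',\ c\le\lambda c',\ R'\le\lambda R.\tag{2.1}$$

Also $W(a,c,R)\lesssim R^{-d-\alpha}$, with comparability when $a,c\gtrsim R$. Put

$$A(x,r)=\{z\in B(x,r):\delta(z)>\eta r/2\}.$$

This set contains a ball of radius $\eta r/2$, and $\delta\asymp\delta(x)+r$ on it.

### 2.1 The reflected process

For Lipschitz sets, inequalities like the following go back to Dyda [D].

**Lemma 2.1.** *For $u\in L^2(D)$, $B=B(x_0,r)$ and $2B=B(x_0,2r)$,*

$$\iint_{B\times B}\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy\lesssim\iint_{2B\times2B}(u(x)-u(y))^2J(x,y)\,dx\,dy .$$

*Proof.* Let $r_k=2^{-k}r$, and let $u_k(x)$ be the mean of $u$ over $A(x,r_k)$. Then $u_k\to u$ a.e. Put

$$S_k=\{(z,w)\in(2B)^2:|z-w|<4r_k,\ \delta(z)\wedge\delta(w)>\eta r_k/4\},\qquad e_k=r_k^{-d-\alpha}\iint_{S_k}(u(z)-u(w))^2 .$$

On each $S_k$ we have $J\asymp|z-w|^{-d-\alpha}$. Hence $\sum_ke_k$ is at most a constant times the right side of the lemma. By Jensen's inequality and Fubini's theorem, with norms in $L^2(B)$,

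$$\|u_k-u_{k+1}\|^2\lesssim r_k^\alpha e_k,\qquad r_k^{-d-\alpha}\iint_{B\times B,\ |x-y|<2r_k}(u_k(x)-u_k(y))^2\lesssim e_k.$$

On $B\times B$ we have $|x-y|^{-d-\alpha}\lesssim\sum_kr_k^{-d-\alpha}\mathbf 1_{\{|x-y|<2r_k\}}$. So the left side of the lemma is $\lesssim\sum_k(e_k+r_k^{-\alpha}\|u-u_k\|^2)$. Finally,

$$r_k^{-\alpha/2}\|u-u_k\|\lesssim\sum_{i\ge k}2^{-(i-k)\alpha/2}e_i^{1/2},$$

and Young's inequality finishes the proof. ∎

We use the following case of the main theorem of Chen, Kumagai and Wang [CKW]. Consider a regular pure jump Dirichlet form on an unbounded Ahlfors $d$-regular space, and let $\alpha<2$. Assume:

* $J(x,y)\lesssim|x-y|^{-d-\alpha}$;
* $\int_B(u-u_B)^2\lesssim r^\alpha\iint_{2B\times2B}(u(x)-u(y))^2J$ for balls $B$ of radius $r$, where $u_B$ is the mean;
* $J(x,y)\lesssim r^{-d}\int_{B(x,r)}J(z,y)\,dz$ for $r\le|x-y|/2$.

Then the process is conservative and has a continuous heat kernel satisfying (2.2) and (2.3) below. The cutoff Sobolev condition of [CKW] is automatic since $\alpha<2$.

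**Proposition 2.2.** *The process $\overline X$ is conservative and can start at every point of $\overline D$. Let $\overline\tau_U$ and $\overline p^U$ denote its exit times and Dirichlet heat kernels. There are $\varepsilon\in(0,1)$ and $\varepsilon_0\in(0,\eta/8]$ such that*

$$\overline p(t,x,y)\lesssim t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},\qquad t\le R_0^\alpha,\tag{2.2}$$

$$\overline p^{B(x,r)}(t,y,z)\gtrsim t^{-d/\alpha},\qquad t\le(\varepsilon r)^\alpha,\ \ y,z\in B(x,\varepsilon t^{1/\alpha}),\tag{2.3}$$

$$\mathbb P_x(\overline\tau_{B(x,\rho)}\le t)\lesssim t\rho^{-\alpha},\qquad t,\rho>0,\tag{2.4}$$

$$\mathbb E_z\overline\tau_{B(x,r)}\lesssim r^\alpha,\qquad r\le\varepsilon_0R_0.\tag{2.5}$$

*Proof.* If $D$ is unbounded, the quoted theorem applies on $\overline D$. The Poincaré inequality follows from Lemma 2.1. The third condition holds because $J(x,y)\lesssim J(z,y)$ for $z\in A(x,r)$, by (2.1).

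If $D$ is bounded, fix $x_0\in D$ and put $D'=D\cup\{|x-x_0|>3R_0\}$. This set is fat and unbounded. Extend $J$ to $D'$ using $W$. The reflected process on $\overline{D'}$, killed on leaving $\overline D$, is $\overline X$ killed at a rate $\lesssim R_0^{-\alpha}$. Such a potential affects neither continuity nor the bounds (2.2), (2.3).

Estimate (2.4) follows from (2.2), conservativeness and the strong Markov property; it is trivial if $\rho>R_0$ or $t\ge\rho^\alpha$. For (2.5), note that (2.2) gives $\sup_z\mathbb P_z(\overline X_{Cr^\alpha}\in B(x,r))\le1/2$ for a large $C$, and iterate. ∎

### 2.2 The killed process

We allow all starting points in $\overline D$, including those where $\zeta=0$. We use the version $p\le\overline p$ that is symmetric and satisfies the Chapman–Kolmogorov equation everywhere. It is obtained from any measurable density $\tilde p$ as $\int\tilde p(t/2,x,z)\tilde p(t/2,y,z)\,dz$. The same applies to the kernel $p^U$ of $X$ killed on leaving $U$. Put $p(t,\cdot,\cdot)=0$ for $t\le0$.

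Let $x\in U$, let $\sigma\le\tau_U$ be a finite stopping time, and let $g(s,\cdot)\ge0$ vanish on $\overline U$. The Lévy system formula reads

$$\mathbb E_xg(\sigma,X_\sigma)=\mathbb E_x\int_0^\sigma\!\!\int J(X_s,w)g(s,w)\,dw\,ds.\tag{2.6}$$

Call a Borel function $u\ge0$ on $\mathbb R\times\overline D$ *caloric* in $[t_0,t_1]\times U$ if

$$u(t,x)=\mathbb E_xu(t-\sigma,X_\sigma)$$

for all $(t,x)$ in this set and all stopping times $\sigma\le\tau_U\wedge(t-t_0)$. Call it *supercaloric* if "$\ge$" holds. Regular harmonic functions are caloric.

The function $p(\cdot,\cdot,y)$ is supercaloric everywhere. It is caloric if $t_0>0$ or $\operatorname{dist}(y,U)>0$. Moreover, for $x\in U$ and $y$ not on the relative boundary of $U$,

$$p(t,x,y)=p^U(t,x,y)+\mathbb E_x[p(t-\tau_U,X_{\tau_U},y);\tau_U<t].\tag{2.7}$$

These facts follow from the strong Markov property at $\sigma\wedge(t-\epsilon)$ on letting $\epsilon\to0$, using (2.2) and (2.4).

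Finally, for each $K\ge1$ there is $\theta\in(0,1/2K)$ such that, if $\delta(z)\ge r/K$,

$$p^{B(z,r/2K)}(s,z,w)\gtrsim_Kr^{-d}\qquad\text{for } r^\alpha/K\le s\le Kr^\alpha,\ w\in B(z,\theta r).\tag{2.8}$$

To see this, split $s$ into $n(K)$ equal steps to which (2.3) applies, with all intermediate points in $B(z,\theta r)$, and use that $\kappa\lesssim_Kr^{-\alpha}$ on $B(z,r/2K)$. In particular,

$$H_r(z)\ge\mathbb P_z(\tau_{B(z,r/K)}>Kr^\alpha)\gtrsim_K1\qquad\text{if }\delta(z)\ge r/K.\tag{2.9}$$

## 3. The Carleson estimate and the survival probability

Put

$$k_r(x,w)=W(\delta(x)+r,\delta(w),r+|x-w|),\qquad I_K(x,r)=\{z\in D:|z-x|\le Kr,\ \delta(z)\ge r/K\}.$$

By (2.1), $k_r(x,\cdot)\asymp k_{r'}(x',\cdot)$ when $r\asymp r'$ and $|x-x'|\lesssim r$.

**Proposition 3.1.** *Let $x\in\overline D$ and $K\ge2$.*

(a) *If $u$ is caloric and bounded in $[t-r^\alpha,t]\times B(x,r)$, then*

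$$u(t,x)\lesssim\int_{t-r^\alpha}^t\int k_r(x,w)u(s,w)\,dw\,ds.$$

(b) *If $z\in I_K(x,r)$ and $u$ is supercaloric in $[t-Kr^\alpha,t]\times B(z,r/K)$, then*

$$u(t,z)\gtrsim_K\int_{t-Kr^\alpha}^{t-r^\alpha/K}\int k_r(x,w)u(s,w)\,dw\,ds.$$

*Proof.* (a) Call the integral $I$. Fix $m>1\vee\alpha^{-1}$. Let $\ell_n=c_0rn^{-m}$, with $c_0$ so small that $\sum2\ell_n<r$ and $\sum\ell_n^\alpha<r^\alpha$. Put

$$Q_n=\Big\{(t',z):0\le t-t'\le\sum_{i<n}\ell_i^\alpha,\ |z-x|\le\sum_{i<n}2\ell_i\Big\},\qquad M_n=\sup_{Q_n}u .$$

Then $M_1=u(t,x)$, and $(M_n)$ is bounded.

Fix $(t',z)\in Q_n$ and write $\ell=\ell_n$. For $s\in[(\varepsilon\ell)^\alpha/2,(\varepsilon\ell)^\alpha]$ put $\sigma=s\wedge\tau_{B(z,\ell)}$ and

$$\Omega_s=\{\overline\tau_{B(z,\ell)}>s,\ \overline X_s\in A(z,\varepsilon s^{1/\alpha})\}.$$

By (2.3), $\mathbb P_z(\Omega_s)\ge c_1>0$. On $\Omega_s$, either $\sigma=s$ or $X$ is dead at time $\sigma$. Therefore

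$$u(t',z)\le(1-c_1)M_{n+1}+\mathbb E_z[u(t'-s,\overline X_s);\Omega_s]+\mathbb E_z[u(t'-\sigma,X_\sigma);|X_\sigma-z|>2\ell].$$

For $w\in A(z,\varepsilon s^{1/\alpha})$, (2.2) and (2.1) give $\overline p(s,z,w)\lesssim\ell^{-d}\lesssim\ell^\alpha(r/\ell)^Nk_r(x,w)$. So the average over $s$ of the second term is $\lesssim(r/\ell)^NI$.

For $v\in B(z,\ell)$ and $|w-z|>2\ell$, (2.1) gives $J(v,w)\lesssim(r/\ell)^Nk_r(x,w)$. By (2.6), the third term is also $\lesssim(r/\ell)^NI$.

Thus $M_n\le(1-c_1)M_{n+1}+Cn^{mN}I$. Iterating gives $M_1\lesssim I$.

(b) Take $\theta$ from (2.8). For $s\in[r^\alpha/K,Kr^\alpha]$,

$$u(t,z)\gtrsim_Kr^{-d}\int_{B(z,\theta r)}u(t-s,w)\,dw\gtrsim r^\alpha\int_{B(z,\theta r)}k_r(x,w)u(t-s,w)\,dw.$$

Averaging over $s$ handles the part $w\in B(z,\theta r)$ of the integral.

For the remaining $w$, apply (2.6) with $\sigma=\tau_{B(z,\theta r)}\wedge Kr^\alpha$. By (2.1), $J(v,w)\gtrsim_Kk_r(x,w)$ for $v\in B(z,\theta r)$. By (2.9) with a larger $K$, $\mathbb P_z(\sigma=Kr^\alpha)\gtrsim_K1$. ∎

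Apply (a) to $p(\cdot,\cdot,y)$ with a small multiple of $r$, and then (b) with $2K$. This gives the **Carleson estimate**

$$p(s,x,y)\lesssim_Kp(s',z,y),\qquad z\in I_K(x,r),\quad r^\alpha/K\le s'-s\le Kr^\alpha,\tag{3.1}$$

provided $s\ge r^\alpha/K$ or $|x-y|\ge r/K$.

The next proposition replaces the barrier computations of earlier work.

**Proposition 3.2.** *Let $x,y\in\overline D$, $t=r^\alpha$ and $K\ge2$.*

(a) $H_r(x)\lesssim H_{2r}(x)$.

(b) $p(s,x,y)\lesssim_Kr^{-d}H_r(x)$ *if $s\ge t/K$ or $|x-y|\ge r/K$.*

(c) $p(s,x,z)\gtrsim_Kr^{-d}H_r(x)$ *if $z\in I_K(x,r)$ and $t/K\le s\le Kt$.*

(d) *There is a constant $K_0\ge2$ such that* $\mathbb P_x\big(X_t\in A(x,r),\ t<\tau_{B(x,K_0r)}\big)\gtrsim H_r(x)$.

(e) $\mathbb P_x(\tau_{B(x,r)}<\zeta)\lesssim H_r(x)$.

*Proof.* (a) By (3.1) and symmetry, $p(t,x,y)\lesssim r^{-d}\int_{A(y,r)}p(2^\alpha t,x,z)\,dz$. Integrate over $y$.

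(b) Let $s\ge t/K$. The Chapman–Kolmogorov equation and (2.2) give $p(s,x,y)\lesssim_Kr^{-d}\,\mathbb P_x(\zeta>t/2K)$, and (a) applies. If $s<t/K$ and $|x-y|\ge r/K$, then (3.1) gives $p(s,x,y)\lesssim_Kp(2t,x,z)$ for $z\in A(y,r)$. This reduces the claim to the first case.

(c) By (a), after changing $r$ and $K$, we may assume $s=2t$. Put $M=p(2t,z,x)$. By (3.1),

$$p(s',w,x)\lesssim_KM\quad\text{if }|w-x|\le4r\text{ and either }s'=t,\text{ or }s'\le t\text{ and }|w-x|\ge r.\tag{3.2}$$

In particular $\int_{B(x,4r)}p(t,y,x)\,dy\lesssim_Kr^dM$.

For $|y-x|\ge4r$, let $\sigma$ be the entrance time of $X$ into $\{|\cdot-x|\le2r\}$. By (2.7), (3.2) and (2.6),

$$p(t,y,x)\lesssim_KM\,\mathbb P_y(\sigma<t)+\int_0^t\!\int_{|w-x|>2r}p(s',y,w)\int_{B(x,r)}J(w,v)\,p(t-s',v,x)\,dv\,dw\,ds'.$$

We integrate this over $y$. By (2.4) and the strong Markov property, $\mathbb P_y(\sigma<t)\le2\,\mathbb P_y(\overline X_t\in B(x,Cr))$ for a large $C$. By symmetry of $\overline p$, the first term contributes $\lesssim r^dM$.

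In the second term use $\int p(s',y,w)\,dy\le1$. For $v\in B(x,r)$,

$$\int_{|w-x|>2r}J(w,v)\,dw\lesssim r^{-\alpha}\,b(1,\delta(v)/r)\lesssim r^dk_r(x,v).$$

So the second term contributes $\lesssim r^d\int_0^t\int k_r(x,v)p(s',v,x)\,dv\,ds'$. This is $\lesssim_Kr^dM$ by Proposition 3.1(b). Altogether $H_r(x)=\int p(t,y,x)\,dy\lesssim_Kr^dM$.

(d) Let $U=B(x,K_0r)$ and $z\in A(x,r)$. By (2.7), (b) and (2.4),

$$p(t,z,x)-p^U(t,z,x)\lesssim r^{-d}H_r(x)\,\mathbb P_z(\overline\tau_U<t)\lesssim K_0^{-\alpha}r^{-d}H_r(x),$$

with constants independent of $K_0$. For $K_0$ large, (c) gives $p^U(t,x,z)\gtrsim r^{-d}H_r(x)$. Integrate over $z$.

(e) Keep $U=B(x,K_0r)$. Let $X'$ be the process defined by $\Gamma'=\Gamma\cap\overline U$ and $\kappa'=\kappa\mathbf 1_U$, with lifetime $\zeta'\ge\zeta$. It satisfies our assumptions with the same constants, and it agrees with $X$ until it leaves $U$. So (d), applied to $X'$, gives

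$$\mathbb P_x(\zeta'>t)\lesssim\mathbb P_x(t<\tau_U)\le H_r(x).$$

By (2.4) there is a constant $K_1$ with the following property: started outside $B(x,K_1r)$, $\overline X$ avoids $B(x,2K_0r)$ up to time $t$ with probability at least $1/2$. On that event $X'$ is not killed. Hence

$$\mathbb P_x(\tau_{B(x,K_1r)}<\zeta)\le2\,\mathbb P_x(\zeta'>t)\lesssim H_r(x).$$

Replace $r$ by $r/K_1$ and use (a). ∎

Call a positive Borel function $g$ *admissible* if $g(a)\lesssim g(a')$ whenever $a\le2a'$. The functions $W(\cdot,c,R)$ are uniformly admissible. Since $H_\ell$ decreases in $\ell$, every admissible $g$ satisfies

$$r^\alpha H_r(x)\,g(\delta(x)+r)\lesssim\int_0^rg(\delta(x)+\ell)\,\mu_x(d\ell)\asymp\int_0^{2r}g(\delta(x)+\ell)\,\mu_x(d\ell).\tag{3.3}$$

**Lemma 3.3.** *For admissible $g$, $x\in D$ and $r\le\varepsilon_0R_0$,*

$$\mathbb E_x\int_0^{\tau_{B(x,r)}}g(\delta(X_s))\,ds\asymp\int_0^rg(\delta(x)+\ell)\,\mu_x(d\ell).$$

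*Proof.* For the lower bound, apply Proposition 3.2(d) at each time $s=\ell^\alpha$ with $\ell\le r/K_0$, and use (3.3).

For the upper bound, put $r_k=2^{-k}r$ and $\tau_k=\tau_{B(x,r_k)}$. Then $\tau_k\downarrow0$ by (2.5). Before $\tau_k$ we have $\delta(X_s)\le\delta(x)+r_k$. By (2.5) and Proposition 3.2(e),(a),

$$\mathbb E_x[\tau_k-\tau_{k+1}]\lesssim r_k^\alpha\,\mathbb P_x(\tau_{k+1}<\zeta)\lesssim r_k^\alpha H_{r_k}(x).$$

Multiply by $g(\delta(x)+r_k)$ and sum over $k$. ∎

Let $r\le R_0$. By Lemma 3.3, (2.6) and (3.3),

$$\mathbb P_x\big(X_{\tau_{B(x,\varepsilon_0r)}}\in dw\big)\asymp N_r(x,w)\,dw\qquad\text{on }\{|w-x|\ge2\varepsilon_0r\}.\tag{3.4}$$

Since $\varepsilon_0\le\eta/8$, the set $A(x,r)\setminus B(x,2\varepsilon_0r)$ has measure $\gtrsim r^d$. Integrating (3.4) over it and using Proposition 3.2(e),(a) gives the second inequality in

$$\sup_wN_r(x,w)\lesssim\int_0^rW(\delta(x)+\ell,r,r)\,\mu_x(d\ell)\lesssim r^{-d}H_r(x).\tag{3.5}$$

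The first inequality is (2.1).

## 4. Proofs of Theorems C and B

**Proof of Theorem C(i).** Replace the exterior values of $f$ by $f\wedge n$. By monotone convergence, we may thus assume that $f$ is bounded. Put $\Lambda=r^\alpha\int k_r(x,w)f(w)\,dw$.

By Proposition 3.1, $f\lesssim\Lambda$ on $B(x,r/2)$ and $f\gtrsim\Lambda$ on $A(x,r/2K_0)$. The second bound and Proposition 3.2(d) give $f(x)\gtrsim H_r(x)\Lambda$.

Now write $f(x)=\mathbb E_xf(X_\tau)$ with $\tau=\tau_{B(x,\varepsilon_0r)}$. By Proposition 3.2(e), the event $X_\tau\in B(x,r/2)$ contributes $\lesssim H_r(x)\Lambda$. The rest is described by (3.4). Hence

$$f(x)\asymp H_r(x)\Lambda+\int_{|w-x|\ge r/2}N_r(x,w)f(w)\,dw.\tag{4.1}$$

By (3.3), $H_r(x)\Lambda\lesssim\int N_r(x,w)f(w)\,dw$. By (3.5), $\int_{B(x,r/2)}N_r(x,w)f(w)\,dw\lesssim H_r(x)\Lambda$. This proves (i). ∎

**Proof of Theorem C(ii).** By (3.3) and Proposition 3.2(a), both sides of (1.6) change by bounded factors when $r$ is multiplied by a constant.

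Assume (1.6). Then $N_r(x,w)\lesssim r^\alpha H_r(x)k_r(x,w)$ for $|w-x|\ge r/2$. If $f$ is regular harmonic in $B(\xi,2r)$, (4.1) gives

$$f(x)\asymp H_r(x)\;r^\alpha\!\int k_r(\xi,w)f(w)\,dw,\qquad x\in D\cap B(\xi,r).$$

This is the BHP with the stated rate.

Conversely, assume the BHP. We may suppose $r\le\varepsilon_0R/3$. If $\delta(x)\ge r$, (1.6) follows from (2.9). Otherwise let $\xi$ be a boundary point nearest to $x$. Put $U=B(\xi,2r)$, $\epsilon=(\delta(w)\wedge r)/2$, and

$$f(z)=\mathbb P_z(X_{\tau_U}\in B(w,\epsilon)),\qquad g(z)=\mathbb P_z(\tau_U<\zeta).$$

Both functions are regular harmonic in $U$. For $z\in D\cap B(\xi,r)$ we have $B(z,r)\subset U\subset B(z,3r)$. So (2.6) and Lemma 3.3 give

$$f(z)\asymp\epsilon^d\int_0^rW(\delta(z)+\ell,\delta(w),R)\,\mu_z(d\ell).$$

Take $y\in A(\xi,r)$. Then $f(y)\lesssim\epsilon^dr^\alpha W(\delta(x)+r,\delta(w),R)$. By Proposition 3.2(e), $g(x)\lesssim H_r(x)$. By Proposition 3.2(c) and (2.9),

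$$g(y)\ge\mathbb P_y\big(X_{r^\alpha}\in A(\xi,r/\varepsilon_0)\setminus U\big)\gtrsim1.$$

The inequality $f(x)g(y)\le Cf(y)g(x)$ now gives (1.6). ∎

**Proof of Theorem B.** We first show that

$$G(y,w)\lesssim\rho^{\alpha-d}H_\rho(y),\qquad\rho=|y-w|.\tag{4.2}$$

By Proposition 3.2(b), $p(s,y,w)\lesssim(\rho^{-d}\wedge s^{-d/\alpha})H_\rho(y)$ for $s\le3R_0^\alpha$. If $T=R_0^\alpha<\infty$ and $s>3T$, then

$$p(s,y,w)\le e^{-\lambda_1(s-2T)}\|p(T,y,\cdot)\|_2\|p(T,w,\cdot)\|_2\lesssim e^{-\lambda_1(s-2T)}R_0^{-d}H_{R_0}(y).$$

Integration in $s$ gives (4.2).

Let $\tau=\tau_{B(x,\varepsilon_0R)}$ and $V=B(y,R/4)$. By (2.7), $G(x,y)=\mathbb E_xG(X_\tau,y)$. By (4.2) and Proposition 3.2(e), the event $X_\tau\notin V$ contributes $\lesssim R^{\alpha-d}H_R(x)H_R(y)$. By (3.3), this is dominated by the double integral in the theorem.

By (3.4), the contribution of $X_\tau\in V$ is comparable to

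$$\int_0^R\mu_x(d\ell)\int_VW(\delta(x)+\ell,\delta(w),R)\,G(y,w)\,dw .$$

For admissible $g$ we have

$$\int_Vg(\delta(w))G(y,w)\,dw\asymp\int_0^Rg(\delta(y)+m)\,\mu_y(dm).$$

Here the upper bound is (4.2) in polar coordinates, and the lower bound is Lemma 3.3. Taking $g=W(\delta(x)+\ell,\cdot,R)$ finishes the proof. ∎

## 5. Proof of Theorem D

The following is a self-improvement argument of Bari–Stechkin type.

**Lemma 5.1.** *Let $\beta\ge0$. Then $q<\alpha+\beta$ if and only if*

$$\int_0^r\ell^\beta\mu_x(d\ell)\lesssim r^{\alpha+\beta}H_r(x)\qquad(x\in D,\ r\le R_0).\tag{5.1}$$

*In that case also*

$$\int_0^r\Big(\frac{\delta(x)+\ell}{\delta(x)+r}\Big)^\beta\mu_x(d\ell)\lesssim r^\alpha H_r(x).\tag{5.2}$$

*Proof.* If $q<\alpha+\beta$, then (5.1) is immediate from the definition of $q$.

Conversely, let $\psi(r)$ be the left side of (5.1). Then (5.1) says that $\psi\le Cr\psi'$ a.e., so $\psi(\ell)\le(\ell/r)^{1/C}\psi(r)$ for $\ell\le r$. Since $\psi(\ell)\gtrsim\ell^{\alpha+\beta}H_\ell(x)$, we get $H_\ell(x)\lesssim(r/\ell)^{\alpha+\beta-1/C}H_r(x)$.

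If $\delta(x)\ge r$, (5.2) follows from (2.9). If $\delta(x)<r$, then (2.9) gives $\int_0^{\delta(x)}\delta(x)^\beta\mu_x(d\ell)\lesssim\psi(\delta(x))$. So the left side of (5.2) is $\lesssim r^{-\beta}\psi(r)$. ∎

**Proof of Theorem D.** (i) We have $b(s,1)\ge s^{\beta_1}$ for $s\le1$. So (3.5) implies (5.1) with $\beta=\beta_1$, and $q<\alpha+\beta_1$. Then (1.5) holds with $\beta'=\beta_1$, taking $\beta$ slightly below $\beta_1$, or $\beta=0$ if $\beta_1=0$.

(ii) By (i), $q<\alpha+\beta_1\wedge\beta_2$. Choose $\beta\ge0$ with $q<\alpha+\beta$, such that $\beta=0$ or $\beta<\beta_1\wedge\beta_2$. From (1.4),

$$b(s,u)\lesssim(s/s')^\beta b(s',u)\qquad\text{for } s\le s'\le2\text{ and all } u.$$

Thus (1.6) follows from (5.2) if $\delta(x)<r$, and from (2.9) otherwise.

(iii) We verify (5.1) with $\beta=\beta_2$. Let $c$ be the constant of uniform perfectness. If $\delta(x)>cr/2$, use (2.9). Otherwise there is $\xi'\in\partial D$ with $cr/2\le|x-\xi'|\le2r$.

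Apply (1.6) with radius $\rho=cr/4$, divide by $W(R,\delta(w),R)$, and let $w\to\xi'$. Locally uniformly in $s\in(0,1]$,

$$\lim_{u\to0}\frac{b(s,u)}{b(1,u)}=s^{\beta_2}\log_2^{\beta_4}(1+1/s)\ge s^{\beta_2}.$$

Fatou's lemma gives $\int_0^\rho(\ell/r)^{\beta_2}\mu_x(d\ell)\lesssim\rho^\alpha H_\rho(x)$. By (3.3) and Proposition 3.2(a), this is (5.1). ∎

## 6. Proof of Theorem A

Fix $t=r^\alpha$, write $F=F_t$, and put

$$j(x,y)=t\,W(\delta(x)+r,\delta(y)+r,r+|x-y|),\qquad x,y\in\overline D.$$

Then $\int j(x,y)\,dy\lesssim1$, and $j(x,y)\asymp r^{-d}$ for $|x-y|\lesssim r$. Also $j(x,\cdot)\asymp j(x',\cdot)$ for $|x-x'|\lesssim r$. Let $*$ denote composition of kernels on $D$.

**Lemma 6.1.** *We have $j\le F$, and $j^{*n}\asymp_nF$ for every $n\ge2$.*

Consequently $j*F\lesssim F$ and $F*F\lesssim F$, and $F(x,\cdot)\asymp F(x',\cdot)$ for $|x-x'|\lesssim r$.

*Proof.* Choose the unit of length so that $r=1$. Write $a_z=1+\delta(z)$ and $R=1+|x-y|$. For bounded admissible $g$ on $[1,\infty)$ put

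$$Sg(a)=\int_a^\infty b(a/\ell,1)\,g(\ell)\,\ell^{-1-\alpha}d\ell,\qquad T=I+S.$$

Then $Tg$ is admissible. Let $S_i,T_i$ act on the $i$-th variable of $W=W(\cdot,\cdot,R)$. Thus $F(x,y)=(I+S_1+S_2)W(a_x,a_y)$.

By (1.5), for $1\le a\le c$ and any $\rho>0$,

$$\int_a^cb\Big(\frac a\ell,1\Big)b\Big(\frac\ell\rho,\frac c\rho\Big)\frac{d\ell}{\ell^{1+\alpha}}\lesssim b\Big(\frac a\rho,\frac c\rho\Big)\int_a^\infty\Big(\frac\ell a\Big)^{\beta'-\beta}\frac{d\ell}{\ell^{1+\alpha}}\lesssim b\Big(\frac a\rho,\frac c\rho\Big).\tag{6.1}$$

Fubini's theorem and (6.1) with $\rho=c$ give $S^2g\lesssim Sg$. Hence $T^2g\lesssim Tg$. Next, split the double integral $S_1S_2W$ according to which variable is smaller, and integrate that variable first using (6.1). This gives $S_1S_2W\lesssim S_1W+S_2W$. So $T_1T_2W(a_x,a_y)\lesssim F(x,y)$.

*Upper bound.* If $|z-v|\le a_v$, then $a_z\le2a_v$. If $\ell=|z-v|>a_v$, then $a_z\le2\ell$ and $j(v,z)\lesssim\ell^{-d-\alpha}b(a_v/\ell,1)$. Therefore

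$$\int j(v,z)g(a_z)\,dz\lesssim Tg(a_v).\tag{6.2}$$

In any chain $x=z_0,\dots,z_n=y$, some step has $1+|z_i-z_{i-1}|\ge R/n$. For that step, $j(z_{i-1},z_i)\lesssim_nW(a_{z_{i-1}},a_{z_i},R)$. Integrate out the intermediate points using (6.2). This gives

$$j^{*n}(x,y)\lesssim_n\sum_{i=1}^nT_1^{i-1}T_2^{n-i}W(a_x,a_y)\lesssim_nF(x,y).$$

*Lower bound.* Integrating over $B(x,1)$ shows $j\lesssim j*j$. So it suffices to treat $n=2$, and by symmetry to show $S_1W(a_x,a_y)\lesssim j*j(x,y)$. With $\ell_k=2^ka_x$,

$$S_1W(a_x,a_y)\lesssim\sum_{k\ge0}\omega_k,\qquad\omega_k=\ell_k^{-\alpha}b(a_x/\ell_k,1)W(\ell_k,a_y,R).$$

For $\ell_k\le R$ we have $\omega_k\lesssim\int_{A(x,\ell_k/2)}j(x,z)j(z,y)\,dz$. These sets have bounded overlap, since $a_z\asymp\ell_k$ on them.

The terms with $\ell_k>R$ decay geometrically. The first of them is $\lesssim\omega_{k-1}$ if $k\ge1$, and $\lesssim j(x,y)$ if $k=0$. ∎

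**Step 1: $p(s,\cdot,\cdot)\lesssim F$ for $t/4\le s\le t$.** Fix $y$, an integer $n\ge1$ and $\epsilon>0$. Put

$$M=\sup\Big\{\frac{p(s,x,y)}{F(x,y)+\epsilon}:\ s\le t/n,\ x\in\overline D,\ |x-y|\ge r\Big\}.$$

By (2.2), $M$ is finite, and the ratio is bounded by a constant when $|x-y|\le4r$.

Let $|x-y|>4r$ and $\tau=\tau_{B(x,r)}$. Then $p(s,x,y)=\mathbb E_x[p(s-\tau,X_\tau,y);\tau<s]$. Note that $J(v,w)\lesssim t^{-1}j(x,w)$ for $v\in B(x,r)$ and $|w-x|\ge2r$. We split according to the position of $X_\tau$.

* The ball $B(x,2r)$ contributes $\lesssim n^{-1}M(F(x,y)+\epsilon)$, by (2.4).
* The ball $B(y,r)$ contributes $\lesssim j(x,y)$, by (2.6) and $\int p(s',w,y)\,dw\le1$.
* The rest contributes $\lesssim n^{-1}M\int j(x,w)(F(w,y)+\epsilon)\,dw$, by (2.6). By Lemma 6.1, this is $\lesssim n^{-1}M(F(x,y)+\epsilon)$.

So $M\le C+CM/n$, with $C$ independent of $n$ and $\epsilon$. Fix $n\ge2C$ and let $\epsilon\to0$. Using (2.2) for $|x-y|<r$, we obtain $p(s/n,\cdot,\cdot)\lesssim F$ for $t/4\le s\le t$. Hence $p(s,\cdot,\cdot)\lesssim F^{*n}\lesssim F$.

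**Step 2: the upper bound.** We claim that

$$N_r(x,w)\lesssim H_r(x)\,j(x,w)\qquad\text{for }|w-x|\ge2r.\tag{6.3}$$

If $\delta(x)\ge r$, this follows from (2.9). Otherwise put $c=\delta(w)+2r$ and $R=r+|x-w|$, so that $\delta(x)+r\le c\wedge R$. By (2.1) and (1.5), for $\ell\le r$,

$$W(\delta(x)+\ell,\delta(w),R)\lesssim\Big(\frac{\delta(x)+\ell}{\delta(x)+r}\Big)^\beta W(\delta(x)+r,c,R).$$

Now (5.2) gives (6.3).

Let $\sigma=\tau_{B(x,\varepsilon_0r)}\wedge(t/4)$. By Proposition 3.2(a),(e), $\mathbb P_x(\sigma<\zeta)\lesssim H_r(x)$. Split according to whether $X_\sigma\in B(x,2r)$. By Step 1, (3.4) and (6.3),

$$p(t/2,x,y)\lesssim\mathbb E_xF(X_\sigma,y)\lesssim H_r(x)\,(F+j*F)(x,y)\lesssim H_r(x)F(x,y).$$

By symmetry and the Chapman–Kolmogorov equation,

$$p(t,x,y)\lesssim H_r(x)H_r(y)\,F*F(x,y)\lesssim H_r(x)H_r(y)F(x,y).$$

**Step 3: the lower bound.** For $z\in A(x,r)$, Propositions 3.1(b) and 3.2(c) give

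$$p(t/4,z,y)\gtrsim\int_{t/16}^{t/8}\int_{A(y,r)}k_r(x,w)\,p(s,w,y)\,dw\,ds\gtrsim j(x,y)H_r(y).$$

Multiply by $p(t/4,x,z)\gtrsim r^{-d}H_r(x)$ and integrate over $z\in A(x,r)$. This gives $p(t/2,x,y)\gtrsim H_r(x)H_r(y)j(x,y)$. Hence

$$p(t,x,y)\gtrsim H_r(x)H_r(y)\int j(x,z)H_r(z)^2j(z,y)\,dz.$$

By (2.9), for every $v\in D$,

$$j(x,v)j(v,y)\lesssim r^{-d}\int_{A(v,r)}j(x,z)H_r(z)^2j(z,y)\,dz.$$

Integrating over $v$ and using $j*j\asymp F$, we get $p(t,x,y)\gtrsim H_r(x)H_r(y)F(x,y)$.

So $p(t,x,y)\asymp H_r(x)H_r(y)F_t(x,y)$. In the special case $\Gamma=\emptyset$, $\kappa=0$ we have $H\equiv1$ and $q=0$, so this also gives $\overline p\asymp F_t$. ∎

## 7. Proof of Corollary F

Scale so that $R_0=1$. Apply Theorem A to $\phi(y)=e^{\lambda_1t}\int p(t,y,z)\phi(z)\,dz$ with $t=r^\alpha$. This gives

$$\phi(y)/\phi(y')\asymp H_r(y)/H_r(y')\qquad\text{if }|y-y'|\le2r.\tag{7.1}$$

In particular $\phi\asymp H_1$ and $p(1,x,y)\asymp\phi(x)\phi(y)$, which forces $e^{-\lambda_1}\asymp1$. Applying the semigroup gives the large time estimate.

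Fix $\gamma\in(q,\alpha+\beta)$, $\xi\in\partial D$ and points $\xi_r\in A(\xi,r)$. Letting $c\to\infty$ in (6.1) gives, in the notation of Theorem A,

$$F_t(x,y)\lesssim tR^{-d-\alpha}b(a/R,1)\lesssim tR^{-d-\alpha}(a/R)^\beta.\tag{7.2}$$

Consider the Markov kernels $Q_t(y,dz)=e^{\lambda_1t}p(t,y,z)\phi(z)\,dz/\phi(y)$. For $t=r^\alpha$ and $y\in D\cap B(\xi,r)$, Theorem A and (7.1) give

$$Q_t(y,dz)\asymp F_t(\xi,z)H_r(z)\frac{\phi(z)}{\phi(\xi_r)}\,dz.$$

The right side does not depend on $y$. So $Q_t(y,\cdot)\ge c_1Q_t(y',\cdot)$ for all such $y,y'$.

If $\ell=|z-\xi|\ge r$, then (7.1) gives $\phi(z)/\phi(\xi_r)\lesssim1/H_\ell(\xi_r)\lesssim(\ell/r)^\gamma$. With (7.2), this yields $Q_t(y,B(\xi,Kr)^c)\lesssim K^{\gamma-\alpha-\beta}$ for $K\ge1$. Hence, for bounded $v$ on $D$,

$$\operatorname*{osc}_{B(\xi,r)}Q_{r^\alpha}v\le(1-c_1)\operatorname*{osc}_{B(\xi,Kr)}v+CK^{\gamma-\alpha-\beta}\|v\|_\infty .$$

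Fix $s>0$. For small $r$, factor $Q_s$ through the times $r^\alpha,(Kr)^\alpha,\dots,(K^{n-1}r)^\alpha$ and apply this inequality $n$ times. Let $r\to0$, and then $n,K\to\infty$. It follows that $Q_sv$ has a limit at $\xi$.

Taking $v=p(s,\cdot,x)/\phi$, which is bounded, we see that $p(2s,y,x)/\phi(y)$ converges as $y\to\xi$.

By (2.9) and the definition of $q$, $H_r(y)/\phi(y)\lesssim(\delta(y)+r)^{-\gamma}$. So for fixed $x$, $y$ near $\xi$ and $t=r^\alpha\le1$, (7.2) gives

$$p(t,y,x)/\phi(y)\lesssim_xt\,(\delta(y)+r)^{\beta-\gamma}\lesssim1.$$

For $t\ge1$ this ratio is $\lesssim e^{-\lambda_1t}$. By dominated convergence, $M(x,\xi)=\lim_{y\to\xi}G(x,y)/\phi(y)$ exists.

By Theorem B and (3.3), $M(x,\xi)>0$ and $M(\xi_r,\xi)\gtrsim r^{\alpha-d}\to\infty$ as $r\to0$. By (4.2), $M(\cdot,\xi')$ is bounded near $\xi$ when $\xi'\ne\xi$. So $M(\cdot,\xi)$ and $M(\cdot,\xi')$ are not proportional. ∎

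## 8. Proof of Theorem E

Let $\mathcal F$ be the form domain of $X$, and let $\theta\le1$. In Steps 1 and 2 the constants do not depend on $\theta$.

**Step 1: a Hardy inequality with a large constant.** Let $Z_k=D\cap\{(1+\theta)^k<x_d<(1+\theta)^{k+1}\}$ for $k\in\mathbb Z$. After rescaling by $\rho_k=\theta(1+\theta)^k$, these sets are uniformly bi-Lipschitz images of one cylinder. In particular they are uniformly fat.

Since $\operatorname{dist}(\cdot,\partial Z_k)\le\delta$ on $Z_k$, the kernel $J$ satisfies the lower bound in (1.3) relative to $Z_k$. Only this bound is needed in Lemma 2.1. Therefore, for $v\in C_c^\infty(D)$,

$$\iint_{Z_k\times Z_k}(v(x)-v(y))^2J\gtrsim\iint_{Z_k\times Z_k}\frac{(v(x)-v(y))^2}{|x-y|^{d+\alpha}}\gtrsim\rho_k^{-\alpha}\int_{Z_k}v^2.$$

The last step is the Friedrichs inequality in $H^{\alpha/2}$ of the cylinder, for functions with zero trace on the lateral boundary. It follows from compactness of the embedding into $L^2$ and continuity of the trace, since $\alpha/2>1/2$. Summing over $k$ and passing to the closure gives

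$$\mathcal E(v,v)\ge c\,\theta^{-\alpha}\int v^2|x|^{-\alpha}dx,\qquad v\in\mathcal F.\tag{8.1}$$

**Step 2: a weighted estimate of Agmon type.** Fix $0<\gamma<\alpha+\beta_1$. Choose $\beta\ge0$ with $\gamma<\alpha+\beta$ and $b(s,u)\lesssim(s\wedge u\wedge1)^\beta$. Put

$$m=\gamma+\tfrac{d-\alpha}2,\qquad\varphi(x)=((|x|\vee\epsilon)\wedge1)^{-m},\quad 0<\epsilon<1.$$

The function $\varphi$ is bounded and Lipschitz, so multiplication by it preserves $\mathcal F$. For $u\in\mathcal F$ and $v=\varphi u$,

$$\mathcal E(u,\varphi^2u)=\mathcal E(v,v)-\frac12\iint v(x)v(y)\Big(\frac{\varphi(x)}{\varphi(y)}+\frac{\varphi(y)}{\varphi(x)}-2\Big)J(x,y)\,dx\,dy.$$

Since $\delta(x)\le|x|$, the kernel multiplying $v(x)v(y)$ is at most a constant times

$$\Psi(x,y)=\Big(\frac{|x|^m}{|y|^m}+\frac{|y|^m}{|x|^m}-2\Big)\Big(1\wedge\frac{|x|\wedge|y|}{|x-y|}\Big)^\beta|x-y|^{-d-\alpha}.$$

By homogeneity,

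$$\int_{\mathbb R^d}\Psi(x,y)\,(|x|/|y|)^{(d-\alpha)/2}\,dy=C_*|x|^{-\alpha}.$$

The constant $C_*$ is finite. Indeed, for $|x|=1$ the integrand is $O(|x-y|^{2-d-\alpha})$ near $x$, $O(|y|^{\alpha+\beta-\gamma-d})$ near $0$, and $O(|y|^{\gamma-\alpha-\beta-d})$ at infinity.

The Schur test gives $\iint|v(x)v(y)|\Psi\le C_*\int v^2|x|^{-\alpha}$. With (8.1), for all sufficiently small $\theta$ and all $\epsilon$,

$$\mathcal E(u,\varphi^2u)\ge\int\varphi^2u^2|x|^{-\alpha}dx.\tag{8.2}$$

**Step 3: conclusion.** Fix such a $\theta$. Let $f$ be the indicator of a ball compactly contained in $D\cap\{|x|>1\}$. Let $u(x)=\int_0^\infty e^{-t}\,\mathbb E_xf(X_t)\,dt$, so that $u\in\mathcal F$. Then

$$\mathcal E(u,\varphi^2u)\le\int f\varphi^2u=\int fu<\infty.$$

Letting $\epsilon\to0$ in (8.2) gives

$$\int_{D\cap\{|x|<1\}}u^2|x|^{-2\gamma-d}\,dx<\infty.\tag{8.3}$$

By Proposition 3.2(c), $u(x)\gtrsim H_1(x)$ for $|x|<1$. If $q<\gamma$, then (2.9) gives $H_1(x)\gtrsim\delta(x)^\gamma$. This contradicts (8.3), because $\delta^{2\gamma}|x|^{-2\gamma-d}$ is homogeneous of degree $-d$. So $q\ge\gamma$.

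Together with Theorem D(i), this shows $q\to\alpha+\beta_1$ as $\theta\to0$. If $\beta_1>\beta_2$, Theorem D(iii) shows that the BHP fails for small $\theta$.

Finally, consider the shear $\Sigma(\tilde x,x_d)=(\tilde x,x_d-|\tilde x|/\theta)$. It is bi-Lipschitz, preserves Lebesgue measure, commutes with dilations and maps $D$ onto the half-space. The process $\Sigma(X)$ has no killing potential, and its kernel $J(\Sigma^{-1}x,\Sigma^{-1}y)$ satisfies (1.3) in the half-space with the same $b$. Its decay index is again $q$. By Theorem D(iii), the BHP fails for it as well. ∎
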